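# Brauer's Problem 14 with logarithmically many variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with $k$ real conjugacy classes. Murray and Sambale determined the number of irreducible characters of $G$ with Frobenius–Schur indicator $1$ by counting solutions of equations in up to $k+1$ variables. We show that $O(\log k)$ variables suffice for every finite group, and that $\sqrt{\log_2 k}-O(1)$ variables can be necessary. Their equations $g_1^2\cdots g_n^2=1$ cannot give this reduction, since they can require $k^{1/4-o(1)}$ variables. For those equations we also obtain a closed formula involving only two counts, and the optimal order of magnitude for nilpotent groups.

## 1. Introduction

All groups other than free groups are finite. Logarithms are to base $2$, and $d(G)$ is the minimal number of generators of $G$. Let $\mathrm{Irr}_{\mathbb R}(G)$ be the set of real-valued irreducible characters. Its size $k_r(G)$ is the number of real classes. Let $k_\pm(G)$ be the number of irreducible characters with indicator $\epsilon(\chi)=\pm1$. Define the multiset $\mathcal D(G)$ and the numbers $s_G(n)$ by
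$$\mathcal D(G)=\{\epsilon(\chi)\chi(1):\chi\in \mathrm{Irr}_{\mathbb R}(G)\},\qquad s_G(n)=|\{(g_1,\dots,g_n)\in G^n:g_1^2\cdots g_n^2=1\}|.$$
Some data *determine* an invariant if any two groups of the same order with the same data have the same invariant.

### Previous results

Brauer's Problem 14 [1] asks for a group-theoretic description of $k_+(G)$. Murray and Sambale [8, Theorem A] proved that
$$s_G(1),\ \dots,\ s_G(k_r(G)+1)$$
determine $\mathcal D(G)$, and hence $k_+(G)$. They apply Newton's identities to the Frobenius–Schur formula
$$s_G(n)=|G|^{n-1}\sum_{\chi\in\mathrm{Irr}_{\mathbb R}(G)}\Big(\frac{\epsilon(\chi)}{\chi(1)}\Big)^{n-2}.\tag{1}$$
In particular $s_G(2)=|G|k_r(G)$. Rumynin and Taylor [10] extended the method to Dyson's ten types of characters, using [8] for the classical types. To my knowledge, $k_r(G)+1$ is the best previous bound in terms of $k_r(G)$ on the number of variables, and no unbounded lower bound was known.

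### New results

Write $G\equiv_rH$ if every finite system of equations $w_1=\dots=w_l=1$, with the $w_i$ in the free group $F_r$, has equally many solutions in $G^r$ and $H^r$. This implies $|G|=|H|$ and $s_G(n)=s_H(n)$ for $n\le r$. The case $k_r(G)=1$, that of odd order, is trivial.

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $k=k_r(G)\ge2$ and $G\equiv_rH$ for some $r\ge C\log k$, then $k_+(G)=k_+(H)$ and $k_-(G)=k_-(H)$. More precisely, $G$ and $H$ have the same multiset of numbers $\epsilon(\chi)\chi(1)_2$, where $\chi$ runs over the real irreducible characters and $\chi(1)_2$ is the $2$-part of $\chi(1)$.*

The proof rests on a structural result. Let $O^{2'}(G)$ be the smallest normal subgroup of odd index. Neither $d(G)$ nor $d(O^{2'}(G))$ is bounded in terms of $k_r(G)$, as groups of odd order and the groups $\mathrm{AGL}_1(2^a)$ show. However, an intermediate subgroup always has few generators.

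**Theorem 2.** *There is an absolute constant $C_0$ such that every group $G$ with $k=k_r(G)\ge2$ has a subgroup $K\ge O^{2'}(G)$ with $d(K)\le C_0\log k$.*

The next theorem improves [8] using only the numbers $s_G(n)$.

**Theorem 3.** *Let $k=k_r(G)\ge2$.*

*(a) If $\ell\equiv-1\pmod{4|G|}$ is prime, then $k_+(G)$ is the unique integer in $[0,\ell)$ with*
$$2|G|\,k_+(G)\equiv s_G(2)+s_G\big(\tfrac{\ell+3}{2}\big)\pmod \ell .$$

*(b) For every finite set $\pi$ of primes there is a constant $C_\pi$ such that, if $G$ is a $\pi$-group, the $s_G(n)$ with $n\le C_\pi\log k$ determine $k_+(G)$.*

*(c) If $\mathcal D(G)$ has $t$ distinct elements, the $s_G(n)$ with $n\le\min(k,2t+1)$ determine $\mathcal D(G)$.*

*(d) Among groups whose real irreducible characters have $2$-power degree, in particular among nilpotent groups, the $s_G(n)$ with $n\le2\sqrt{\log (2k)}+4$ determine $\mathcal D(G)$.*

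**Theorem 4.** *Let $r\ge2$.*

*(a) There are groups $G\equiv_rH$ of order $2^{(r+2)^2+2}$ with $k_+(G)\ne k_+(H)$.*

*(b) There are solvable groups $G,H$ of equal order, with $O(r^4\log^2r)$ real classes, such that $s_G(n)=s_H(n)$ for all $n\le r$ but $k_+(G)\ne k_+(H)$.*

The table gives the number of variables needed to determine $k_+$, in the worst case over groups with at most $k$ real classes. In each row the bound from [8] is $k+1$.

| Groups | Equations | Lower bound | Upper bound |
|---|---|---|---|
| all | arbitrary | $\sqrt{\log k}-O(1)$ | $O(\log k)$ |
| all | $g_1^2\cdots g_n^2=1$ | $k^{1/4-o(1)}$ | $k$ |
| nilpotent | either kind | $\sqrt{\log k}-O(1)$ | $2\sqrt{\log k}+O(1)$ |

Theorem 1 uses more equations than [8], and Theorem 4(b) shows that this is unavoidable. I do not know whether $O(\log k)$ variables also determine the odd parts of the real degrees. Theorems 1 and 2 depend on the classification of finite simple groups through Proposition 9. Theorems 3 and 4 do not.

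## 2. Proof of Theorem 3

**(a), (b).** Let $\ell\equiv3\pmod 4$ be a prime modulo which every prime divisor of $|G|$ is a nonzero square. Put $j=(\ell-1)/2$, which is odd. Each integer $|G|/\chi(1)$ is a nonzero square modulo $\ell$. So (1) and Euler's criterion give
$$s_G(j+2)=|G|\sum_{\chi\in\mathrm{Irr}_{\mathbb R}(G)}\epsilon(\chi)\Big(\frac{|G|}{\chi(1)}\Big)^j\equiv|G|(k_+-k_-)\pmod\ell .$$
Adding $s_G(2)=|G|(k_++k_-)$ gives the congruence in (a) for this $\ell$.

By quadratic reciprocity, every prime $\ell\equiv-1\pmod{4|G|}$ has the required property. Such a prime exceeds $|G|$, which proves (a).

For a $\pi$-group, every prime $\ell\equiv-1\pmod{8\prod_{p\in\pi}p}$ has the required property. By the prime number theorem for arithmetic progressions, the product of these primes up to $y$ exceeds $k$ for some $y=O_\pi(\log k)$. Since $s_G(2)$ determines $k$, and $1\le k_+\le k$, the Chinese remainder theorem proves (b).

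**(c).** By (1), $s_G(n)$ gives the $(n-2)$-th power sum of the numbers $a_\chi=\epsilon(\chi)/\chi(1)\in[-1,1]$.

Suppose $s_G(1),\dots,s_G(k)$ are known. Remove the trivial character, and let $e_i$ be the elementary symmetric functions of the remaining $k-1$ numbers. Newton's identities give $e_0,\dots,e_{k-2}$. As in [8], summing reciprocals gives $e_{k-2}=e_{k-1}(s_G(1)-1)$. Since $|G|$ is even, $s_G(1)>1$. So $e_{k-1}$, and hence $\mathcal D(G)$, is determined.

Now suppose $|H|=|G|$ and $s_H(n)=s_G(n)$ for $n\le2t+1$. Put $f(x)=(1-x)\prod_a(x-a)^2$, where $a$ runs over the distinct values $a_\chi\ne1$ for $G$. Then $\deg f=2t-1$, so the sum of $f(a_\psi)$ over $\psi\in\mathrm{Irr}_{\mathbb R}(H)$ equals the corresponding sum for $G$, which is $0$. As $f\ge0$ on $[-1,1]$, every $a_\psi$ is one of the $t$ roots of $f$. The multiplicities agree by Vandermonde's determinant.

**(d).** Put $m=\lfloor\sqrt{\log(2k)}\rfloor+1$. Let $G,H$ be groups in the stated class, of equal order, with $s_G(n)=s_H(n)$ for $n\le2m+2$. For $e\in\{0,1\}$ put
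$$f_e(x)=\sum_{\chi\in\mathrm{Irr}_{\mathbb R}(G)}\epsilon(\chi)^ex^{\log\chi(1)}-\sum_{\psi\in\mathrm{Irr}_{\mathbb R}(H)}\epsilon(\psi)^ex^{\log\psi(1)}\in\mathbb Z[x].$$
Its coefficients have absolute value at most $2k$. By (1) and Gauss's lemma, $f_e$ is divisible in $\mathbb Z[x]$ by $\prod_{i=1}^m(2^{2i-e}x-1)$. This product has leading coefficient at least $2^{m^2}>2k$. Hence $f_0=f_1=0$, so $\mathcal D(G)=\mathcal D(H)$. ∎

## 3. Linear groups with few orbits

Random elements are always independent and uniformly distributed, and the $c_i$ are absolute constants.

For a solvable group $J$, let $\lambda(J)$ be the least length of a subnormal series with cyclic factors. It does not increase on passing to subgroups or quotients, it is subadditive in extensions, and $\lambda(J)\le\log|J|$.

**Lemma 5.** *The probability that $h$ random elements fail to generate a solvable group $J$ is at most $2^{2\lambda(J)+2-h}$.*

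*Proof.* We show by induction on $\lambda=\lambda(J)$ that $J$ has at most $n^{2\lambda}$ subgroups of index $n$. Take $J_0\trianglelefteq J$ with $\lambda(J_0)=\lambda-1$ and $J/J_0=\langle xJ_0\rangle$. A subgroup of index $n$ is determined by its intersection with $J_0$, of index $n_0\mid n$ in $J_0$, together with one of the $n_0$ cosets of that intersection in $x^{n/n_0}J_0$. So there are at most $\sum_{n_0\mid n}n_0^{2\lambda-1}\le n^{2\lambda}$ such subgroups.

We may assume $h\ge2\lambda+2$. The failure probability is then at most $\sum_{n\ge2}n^{2\lambda-h}\le2^{2\lambda+2-h}$. ∎

For the rest of this section we assume the following.

**(H)** $U\neq0$ is a finite vector space over a field $E$ of characteristic $p$. The group $L$ consists of semilinear bijections of $U$ and contains $E^\times$ with odd index. It has at most $m$ orbits on $U$.

Then $m\ge2$, and $L$ is solvable by the Feit–Thompson theorem. Modules are taken over $\mathbb F_p$.

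**Lemma 6.** *Every semisimple section $S$ of the $L$-module $U$ has length at most $\log m$, and $\lambda(L/C_L(S))\le c_1\log m$.*

*Proof.* The group $L$ has at most $m$ orbits on $S$. Write $S$ as a direct sum of simple modules. The numbers of orbits on the summands are at least $2$, and their product is at most $m$. This proves the first claim and reduces the second to the case where $S$ is simple.

Write $S=S_1\oplus\dots\oplus S_n$, with the $S_i$ permuted transitively by $L$ and $n$ maximal. The stabilizer of $S_1$ induces a primitive irreducible solvable group $J$ on $S_1$. Let $m_1\ge2$ be its number of orbits.

We use the standard structure theorem for such groups, which goes back to Suprunenko; see [13, Theorem 2.2]. It gives normal subgroups $Z\le F\le A$ of $J$, a prime power $q$ and an integer $e\ge1$ such that:

- $Z$ is cyclic of order less than $q$;
- $J/A$ is cyclic of order at most $\log q$;
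- $|F:Z|=e^2$, and $A/F$ acts faithfully on a group of order $e^2$;
- $|S_1|\ge q^e$.

Thus $v=|A:Z|\le e^{2+4\log e}$, and for $e\ge2$ we have $m_1\ge|S_1|/|J|\ge2^{e-2}/v$. For all sufficiently large $e$ this implies $v\le m_1$. For the remaining $e$, the number $v$ is bounded. Hence $\lambda(J)\le2+\log v\le c_0\log m_1$.

For $0\ne u\in S_1$, the additive group $Eu$ lies in the union of the $S_i$, and therefore lies in $S_1$. So $E^\times$ stabilizes each $S_i$, and the group $\Pi$ induced by $L$ on the summands has odd order. By Dixon [4], a permutation group of odd order and degree $n$ has order at most $3^{(n-1)/2}\le2^{4n/5}$. Since $L/C_L(S)\le J\wr\Pi$, we get
$$m\ge m_1^n/|\Pi|\ge m_1^{n/5}.$$
Consequently $\lambda(L/C_L(S))\le n\lambda(J)+n\le5(c_0+1)\log m$. ∎

**Lemma 7.** *Choose $j\ge c_2\log m$ random elements of $L$. With probability greater than $1-1/m$, the following holds for every subgroup $L_1\le L$ containing them: every semisimple quotient of the $L_1$-module $U$ has length at most $\log m$.*

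*Proof.* Let $U=U_0\ge U_1\ge\cdots$ be the radical series of the $L$-module $U$. It has fewer than $m$ nonzero terms. Fix $i$ with $U_i\ne0$, and put
$$Y=U_i/U_{i+2},\qquad Y'=U_{i+1}/U_{i+2},\qquad D=C_L(Y/Y')\cap C_L(Y').$$
Call $L_0\le L$ *ample* if $L_0D=L$. Let $h=\lfloor j/2\rfloor$. By Lemma 6, $\lambda(L/D)\le2c_1\log m$. So by Lemma 5, the first $h$ elements generate an ample subgroup, except with probability at most $4m^{4c_1}2^{-h}$.

For ample $L_0$, let $R(L_0)$ be the radical of the $L_0$-module $Y$. The groups $L_0$ and $L$ induce the same automorphisms on $Y/Y'$ and on $Y'$. Hence $R(L_0)$ is an $L$-submodule of $Y'$, and the $L$-composition factors of $Y$ are simple for $L_0$. It follows that $R(L_0)$ can only grow when $L_0$ grows. Also $L_0\cap D$ acts trivially on the semisimple module $Y/R(L_0)$.

Suppose $R(L_0)\ne Y'$. Then $D$ acts nontrivially on $Y/R(L_0)$, since otherwise this module would be semisimple for $L=L_0D$. Using a fixed transversal for $D$ inside $L_0$, write a random $g\in L$ as $g=lx$ with $l\in L_0$ and $x$ uniform in $D$. With probability at least $1/2$, the element $x$ acts nontrivially on $Y/R(L_0)$. In that case $R(\langle L_0,g\rangle)>R(L_0)$, because $x\in\langle L_0,g\rangle\cap D$.

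Let $b$ be the length of $Y'/R(L_0)$, so $b\le\log m$. Adjoining a random element multiplies the expectation of $2^b-1$ by at most $3/4$. After $h$ further elements we therefore have $b=0$, except with probability at most $m(3/4)^h$.

Summed over all $i$, the failure probabilities total less than $1/m$ if $c_2$ is large enough. If no failure occurs, then $U_{i+1}\le\mathrm{rad}_{L_1}(U)+U_{i+2}$ for every $i$, and so $U_1\le\mathrm{rad}_{L_1}(U)$. Moreover $U/U_1$ has the same length for $L_1$ as for $L$. By Lemma 6 this length is at most $\log m$. ∎

## 4. Proofs of Theorems 2 and 1

### Two known results

**Lemma 8.** *Let $N\trianglelefteq G$ have odd index. Restriction gives a bijection from $\mathrm{Irr}_{\mathbb R}(G)$ to the set of sums of $G$-orbits on $\mathrm{Irr}_{\mathbb R}(N)$. If $\chi$ corresponds to the orbit of $\theta$, then $\epsilon(\chi)=\epsilon(\theta)$.*

*Proof.* For real $\chi$, complex conjugation permutes the odd number of distinct constituents of $\chi_N$. It fixes one of them, so all are real. Conversely, by Navarro and Tiep [9, Corollary 2.2], a real $\theta$ has a unique real extension to its inertia group, and a unique real irreducible character of $G$ lies over $\theta$. That character is induced from the extension, so it restricts to the orbit sum.

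The constituents of $\chi_N$ are thus distinct and self-dual. A nondegenerate invariant bilinear form for $\chi$ therefore restricts nondegenerately to each of them, and the indicators agree. ∎

In particular, $k_r(T)\le|G:T|\,k_r(G)$ whenever $N\le T\le G$.

**Proposition 9.** *Let $d\ge2$. Suppose that $d(Q)>d$ and that every proper quotient of $Q$ is generated by $d$ elements. Then one of the following holds.*

*(i) $Q=V^t\rtimes Y$, where $V$ is a faithful simple $\mathbb F_pY$-module and $t\ge d$.*

*(ii) $Q$ has more than $2^{d-3}$ nonabelian composition factors.*

This follows from the theory of crown-based powers; see [11, §2] for a summary. By Dalla Volta and Lucchini [2, Theorem 1.4],
$$Q\cong\{(x_1,\dots,x_t)\in\Lambda^t:x_1V=\dots=x_tV\},$$
where $\Lambda$ has a unique minimal normal subgroup $V$, which is complemented if it is abelian. By [7], $d(\Lambda)\le\max(2,d(\Lambda/V))\le d$.

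If $V$ is abelian, then $d(Q)\le\max(d(\Lambda),t+1)$ (see [11, §2]), which gives (i). If $V=S^n$ with $S$ nonabelian simple, then [2, Theorem 2.7] and [3, Theorem 1.1] give $t>\frac{53}{90}|V|^d/\gamma$. Here $\gamma=|C_{\mathrm{Aut}V}(\Lambda/V)|$ satisfies the standard bound $\gamma\le n|S|^{n-1}|\mathrm{Aut}\,S|\le|V|^2$. This gives (ii).

### Proof of Theorem 2

Put $N=O^{2'}(G)$ and $m=2k^2$. Every quotient of $G$ has at most $k$ real classes, and every nontrivial quotient of $N$ has even order.

Let $\Omega$ be the set of isomorphism classes of simple $N$-modules $W$, over prime fields, with the following property: for some $B\trianglelefteq N$ with $B\le C_N(W)$, the factor $C_N(W)/B$ is isomorphic to $W$ and is complemented in $N/B$. Then
$$N/B\cong W\rtimes N/C_N(W),$$
and $W$ is the unique minimal normal subgroup of this group. If $|W|$ is odd, then $N/C_N(W)$ has even order. The group $G$ permutes $\Omega$. Write $T_W\ge N$ for the stabilizer in $G$ of the isomorphism class of $W$.

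**Step 1. We have $|G:T_W|\le2k$ for $W\in\Omega$, and $|\Omega|\le m$.**

The module $W$ occurs in an abelian chief factor $V=A/A_0$ of $G$ with $A\le N$. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_n$, where the $V_i$ are the homogeneous components for $N$ and $n=|G:T_W|$. Vectors with different numbers of nonzero components are not conjugate in $G/A_0$. If $|V|$ is even, all vectors are real, so $n\le k$.

Suppose $|V|$ is odd, and let $P$ be a Sylow $2$-subgroup of $N$. The groups induced by $P$ on the $V_i$ are nontrivial and isomorphic to one another. Hence some term $P_0$ of the Frattini series of $P$ induces a nontrivial elementary abelian $2$-group on every $V_i$. By averaging, some element of $P_0$ acts nontrivially on at least $n/2$ components. It inverts a nonzero vector in each of them. The partial sums of these vectors are real and pairwise nonconjugate, so $n/2\le k$.

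It remains to show that $G$ has at most $k$ orbits on $\Omega$. Write $N/B=W\rtimes Y$. Some nontrivial $\mu\in\mathrm{Irr}(W)$ is $Y$-conjugate to $\bar\mu$: this is clear if $|W|$ is even, and otherwise we use an involution of $Y$. Extend $\mu$ to $W\rtimes Y_\mu$, trivially on $Y_\mu$, and induce. This gives a real irreducible character of $N$ with kernel $B$. That kernel determines $W$, so the claim follows from Lemma 8.

**Step 2. The group $N$ has at most $k^2$ nonabelian composition factors.**

Let $A/B\cong S^n$ be a nonabelian factor in a chief series of $G$. Counting the nontrivial components of involutions in $A/B$ gives $n\le k$. It suffices to find a real element in $A\setminus B$, since then there are at most $k$ such factors.

Let $P$ be a Sylow $2$-subgroup of $B$. By the Frattini argument, $N_A(P)/P$ maps onto $A/B$ with kernel of odd order. Take an involution $z\in N_A(P)/P$. By the Baer–Suzuki theorem, $z$ has a conjugate $z'$ such that the image of $zz'$ in $A/B$ is not a $2$-element. So some power of $zz'$ has odd order, has nontrivial image in $A/B$, and is inverted by $z$.

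Lift this power to $y\in N_A(P)$ of odd order. Then $y^{-1}$ and a conjugate of $y$ lie in the same coset of $P$. By the Schur–Zassenhaus theorem they are conjugate. Hence $y\in A\setminus B$ is real.

**Step 3. A linear group attached to $W\in\Omega$.**

Let $R_W$ be the intersection of all $B\trianglelefteq N$ with $B\le C_N(W)$ and $C_N(W)/B\cong W$. Then $M_W=C_N(W)/R_W$ is a $T_W$-module, and as an $N$-module it is a direct sum of copies of $W$.

Each simple $N$-submodule of $M_W$ contains a nonidentity element that is real in $N/R_W$, and distinct simple submodules intersect trivially. Since $k_r(T_W/R_W)\le|G:T_W|\,k\le m$, the group $T_W$ has at most $m-1$ orbits on these submodules.

Put $E=\mathrm{End}_N(W)$, a finite field, and $U=\mathrm{Hom}_N(W,M_W)$. For $g\in T_W$ there is an additive bijection $\varphi$ of $W$ with
$$\varphi(xw)=(gxg^{-1})\varphi(w)\qquad(x\in N,\ w\in W),$$
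and $\varphi$ is unique up to $E^\times$. The maps $f\mapsto g\circ f\circ\varphi^{-1}$ form a group $L_W\ge E^\times$ of semilinear bijections of $U$. This construction gives an epimorphism $T_W/N\to L_W/E^\times$.

The map $M'\mapsto\mathrm{Hom}_N(W,M')$ is an equivariant isomorphism from the lattice of $N$-submodules of $M_W$ to the lattice of $E$-subspaces of $U$. So $L_W$ has at most $m$ orbits on $U$, and (H) holds.

**Step 4. Construction of $K$.**

We first find a subgroup $K_0$ with $O(\log k)$ generators and the same orbits on $\Omega$ as $G$. Suppose a subgroup has $b$ more orbits than $G$. Then at least $b$ of its orbits each occupy at most half of a $G$-orbit. By averaging, some $g\in G$ fails to stabilize at least $b/2$ of these. Adjoining $g$ lowers $b$ by at least $b/4$. Starting from the trivial subgroup, where $b<m$, we reach $b=0$ in $O(\log m)$ steps.

Now choose $j=\lceil c_2\log m\rceil$ random elements $g_i\in G$, and put
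$$K=\langle N,K_0,g_1,\dots,g_j\rangle .$$
Fix $W\in\Omega$. Since $G=K_0T_W$, we can write $g_i=a_it_i$ with $a_i$ in a fixed transversal inside $K_0$. The $t_i$ are random elements of $T_W$, and they lie in $K$. Lift their images in $L_W/E^\times$ at random to $L_W$, and apply Lemma 7 with $L_1$ the preimage in $L_W$ of the image of $K\cap T_W$. By the lattice isomorphism of Step 3, the following holds with probability greater than $1-1/m$:
$$\text{every semisimple quotient of the $(K\cap T_W)$-module $M_W$ has length at most $\log m$.}\tag{2}$$
Since $|\Omega|\le m$, we can fix the $g_i$ so that (2) holds for every $W\in\Omega$.

**Step 5. The group $K$ has few generators.**

Put $d=\max(d(K/N),\lfloor\log m\rfloor+3)$, so that $d=O(\log k)$. Suppose $d(K)>d$. Let $Q$ be a quotient of $K$ of least order with $d(Q)>d$, and apply Proposition 9. Since $K/N$ is solvable and $2^{d-3}\ge k^2$, Step 2 excludes case (ii). Hence $Q=S\rtimes Y$, with $S=V^t$ and $t\ge d>\log m$.

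The image $\bar N$ of $N$ in $Q$ is nontrivial, because $d(K/N)\le d$. We claim that $S\le\bar N$. If $|V|$ is even, this holds because $|Q:\bar N|$ is odd. If $|V|$ is odd, then $\bar N$, being of even order, is not contained in $C_Q(V)=S$. So $[V,\bar N]=V$ for each summand, and again $S\le\bar N$.

Let $W$ be a simple $N$-submodule of $V$. Write $S=S_W\oplus S'$, where $S_W$ is the $W$-homogeneous component and $S'$ is the sum of the others. Put $Y_0=Y\cap\bar N$ and $Y_1=C_{Y_0}(W)$. Let $\bar T=S\rtimes(Y\cap\bar T)$ be the image of $K\cap T_W$.

The group $Y\cap\bar T$ normalizes $S'$ and $Y_1$, and $[S,Y_1]\le S'$. Therefore $S'Y_1\trianglelefteq\bar T$, and
$$\bar N/S'Y_1\cong S_W\rtimes(Y_0/Y_1),\qquad C_{\bar N}(W)/S'Y_1\cong S_W .$$
The first isomorphism shows that $W\in\Omega$, on factoring out a maximal $N$-submodule of $S_W$. The second is $\bar T$-equivariant, so $S_W$ is a quotient of the $(K\cap T_W)$-module $M_W$.

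By Clifford's theorem, $S_W$ is a direct sum of $t$ simple $(K\cap T_W)$-modules. This contradicts (2). Hence $d(K)\le d$. ∎

### Proof of Theorem 1

Take $C=C_0+2$. Then $r\ge2$, so $k_r(H)=k$, and $r-1\ge C_0\log k$.

Define the *type* of an $r$-tuple in a finite group to be the kernel of the corresponding homomorphism from $F_r$. A normal subgroup $R$ of finite index in $F_r$ is finitely generated. So the tuples whose type contains $R$ are the solutions of a finite system of equations. By Möbius inversion over the finitely many normal subgroups containing $R$, the groups $G$ and $H$ have equally many tuples of each type.

For $x=(x_1,\dots,x_r)$ put $N_x=O^{2'}(\langle x_1,\dots,x_{r-1}\rangle)$. Call $x$ *full* if $|N_x|$ is as large as possible. Since $|N_x|$ depends only on the type of $x$, the same types are full in $G$ and in $H$.

In $G$ we always have $N_x\le N=O^{2'}(G)$. By Theorem 2, the tuple $x$ is full exactly when $N_x=N$. The analogous statement holds in $H$.

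For a full tuple $x$ and an integer $a$, let $f_a(x)$ be the number of $\theta\in\mathrm{Irr}_{\mathbb R}(N_x)$ that are fixed by $x_r$ and satisfy $\epsilon(\theta)\theta(1)_2=a$. This number depends only on the type of $x$. So its average over full tuples is the same for $G$ and $H$.

Fullness places no condition on $x_r$. By the orbit-counting lemma, the average for $G$ is therefore the number of $G$-orbits on
$$\{\theta\in\mathrm{Irr}_{\mathbb R}(N):\epsilon(\theta)\theta(1)_2=a\}.$$
These orbits have odd length. By Lemma 8, their number equals the number of $\chi\in\mathrm{Irr}_{\mathbb R}(G)$ with $\epsilon(\chi)\chi(1)_2=a$. The same holds for $H$. ∎

## 5. Proof of Theorem 4

Write $\delta(G)=k_+(G)-k_-(G)$. In both parts the two groups will have the same order and the same value of $s(2)$, hence the same $k_r$. So it suffices to separate them by $\delta$.

### Part (a)

The construction is in the spirit of the groups with identical subgroup profiles of Glauberman and Grabowski [5]; see also Wilson [12].

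Let $n=r+1$. Let $Z$ be the additive group of Hermitian $n\times n$ matrices over $\mathbb F_4$, which has order $2^{n^2}$. Fix $\omega\in\mathbb F_4\setminus\mathbb F_2$, and write $^*$ for the conjugate transpose. For column vectors $u,v\in\mathbb F_4^n$ and scalars $a,b\in\mathbb F_4$ put
$$\beta(u,v)=\omega uv^*+\bar\omega vu^*\in Z,\qquad\gamma(a,b)=\omega a\bar b+\bar\omega b\bar a\in\mathbb F_2 .$$
Then $\beta(v,v)=vv^*$ and $\gamma(a,a)=a\bar a$. Let $G$ and $H$ be the central extensions of $\mathbb F_4^n\oplus\mathbb F_4$ by $Z\oplus\mathbb F_2$ given by the biadditive cocycles
$$c_G\big((u,a),(v,b)\big)=\big(\beta(u,v)+\gamma(a,b)I,\ 0\big),\qquad c_H\big((u,a),(v,b)\big)=\big(\beta(u,v),\ \gamma(a,b)\big).$$
Both groups have order $2^{(r+2)^2+2}$.

**The groups satisfy $G\equiv_rH$.** Any $r$ elements of $\mathbb F_4^n\oplus\mathbb F_4$ lie in $U\oplus\mathbb F_4$ for some proper subspace $U$ of $\mathbb F_4^n$. Let $Z_U\le Z$ consist of the matrices with column space in $U$. Then $\beta(U,U)\subseteq Z_U$ and $I\notin Z_U$. So some automorphism of $Z\oplus\mathbb F_2$ fixes $Z_U$ pointwise and sends $(I,0)$ to $(0,1)$.

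This automorphism gives an isomorphism between the preimages of $U\oplus\mathbb F_4$ in $G$ and in $H$ that induces the identity on $U\oplus\mathbb F_4$. Hence any system has equally many solutions in $G$ and $H$ above each $r$-tuple of the common quotient.

**The values of $\delta$ differ.** The characters of $Z\oplus\mathbb F_2$ are
$$\mu_{A,c}(X,z)=(-1)^{\mathrm{tr}(AX)+cz}\qquad(A\in Z,\ c\in\{0,1\}).$$
On the square of an element above $(v,a)$, the character $\mu_{A,c}$ takes the value $(-1)^{v^*Av+\eta a\bar a}$. Here $\eta=\mathrm{tr}A\in\{0,1\}$ for $G$, and $\eta=c$ for $H$.

The Hermitian form $v^*Av+\eta a\bar a$ has rank $\rho=\mathrm{rk}A+\eta$. The associated commutator form has $\mathbb F_2$-rank $2\rho$, so every irreducible character over $\mu_{A,c}$ has degree $2^\rho$. Compute the indicator of the character induced from $\mu_{A,c}$, and diagonalize the form. Since $\sum_{a\in\mathbb F_4}(-1)^{a\bar a}=-2$, we obtain
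$$\sum_{\chi\text{ over }\mu_{A,c}}\epsilon(\chi)\chi(1)=\sum_{v,a}(-1)^{v^*Av+\eta a\bar a}=4^{n+1}(-\tfrac12)^\rho .$$
So these characters contribute $4^{n+1}(-\frac14)^\rho$ to $\delta$. Summing over $A$ and $c$ gives
$$\delta(G)-\delta(H)=5\cdot4^n\,F(-\tfrac14),\qquad\text{where }F(x)=\sum_{A\in Z}(-1)^{\mathrm{tr}A}x^{\mathrm{rk}A}.$$

For $0\le j<n$, the same Gauss sum and orthogonality of characters give
$$4^{nj}F\big((-\tfrac12)^j\big)=|Z|\cdot|\{(v_1,\dots,v_j):v_1v_1^*+\dots+v_jv_j^*=I\}|=0,$$
because $I$ has rank $n$. Since $F(0)=1$ and $\deg F\le n$, these $n$ numbers are all the roots of $F$. None of them equals $-\frac14$. Hence $\delta(G)\ne\delta(H)$. ∎

### Part (b)

**Choice of integers.** We use the classical pigeonhole argument for the Prouhet–Tarry–Escott problem (cf. [6, Chapter XXI]). Choose $M=O(r^2\log r)$ with $2^M>(2M)^{(r+1)^2}$. Then two distinct subsets of $\{1,\dots,M\}$ have equal $j$-th power sums for $0\le j\le r$. Removing their intersection gives integers $a_1<\dots<a_u$ and signs $\sigma_i=\pm1$ such that $\sum_i\sigma_if(a_i)=0$ for every polynomial $f$ of degree at most $r$.

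Put $m_i=|2(a_i-a_1)-1|$. These are odd positive integers less than $2M$. The expression inside the absolute value is negative only for $i=1$, where it equals $-1$. Therefore
$$\sum_i\sigma_im_i^j=0\quad(j\text{ even},\ 0\le j\le r),\qquad\sum_i\sigma_im_i=2\sigma_1.\tag{3}$$

By Dirichlet's theorem, choose a prime $q\equiv3\pmod4$ with $q\equiv1\pmod{m_1\cdots m_u}$. Let $S$ be the group of nonzero squares in $\mathbb F_q$. It has odd order divisible by every $m_i$, and $\mathbb F_q^\times=\{\pm1\}\times S$.

**The groups.** Put
$$B=\mathbb F_q^u\rtimes\{\pm1\},\qquad P_+=\mathbb F_q\rtimes D_8,\qquad P_-=\mathbb F_q\rtimes Q_8,$$
where $D_8$ and $Q_8$ act by $\pm1$ with cyclic kernel of order $4$. All irreducible characters of these groups are real, and they are as follows.

- The group $B$ has two linear characters. The others have degree $2$ and indicator $1$, and are indexed by the pairs $\pm v$ of nonzero vectors in the dual of $\mathbb F_q^u$.
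- The group $P_\pm$ has five characters trivial on $\mathbb F_q$. The others have degree $2$ and are indexed by $S\times\mathrm{Irr}(C_4)$, so they form four families indexed by $S$. In $P_+$ all four families have indicator $1$. In $P_-$ two have indicator $1$ and two have indicator $-1$.

Let $\Delta$ be the group of upper triangular $u\times u$ matrices with diagonal entries in $S$. Let $A_0=\Delta\times\Delta\times S\times S$ act factorwise on
$$N=B\times B\times P_+\times P_-,$$
centralizing the given $2$-subgroups and acting naturally on the duals of the vector spaces. The group $A_0$ has odd order.

Denote the diagonal entries of the first two components of an element of $A_0$ by $\alpha_i$ and $\beta_i$, and its last two components by $\gamma_+$ and $\gamma_-$. For a sign $\tau$, define $A_\tau\le A_0$ by the conditions
$$\alpha_i\,\beta_{u+1-i}\,\gamma_{\tau\sigma_i}\ \text{ is an $m_i$-th power in }S\qquad(1\le i\le u).$$
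Put $G_0=N\rtimes A_0$ and $G_\tau=N\rtimes A_\tau$. The groups $G_+$ and $G_-$ are solvable, and both have index $m_1\cdots m_u$ in $G_0$.

**Orbits on $\mathrm{Irr}(N)$.** Say that $\pm v$ has *level* $i$ if its last nonzero coordinate is the $i$-th, and choose the sign so that this coordinate lies in $S$. Level $i$ is a single $\Delta$-orbit of size $|S|q^{i-1}$. The unitriangular group is transitive on the pairs with a given level and a given last nonzero coordinate.

Consider an $A_0$-orbit on $\mathrm{Irr}(N)$ modulo the two unitriangular groups, which lie in $A_\tau$. It becomes a regular orbit for a product of copies of $S$. The coordinates involved are at most one $\alpha_i$, at most one $\beta_j$, and those $\gamma_\pm$ for which the characters are nontrivial on $\mathbb F_q\le P_\pm$.

Each $\alpha_i$ and each $\beta_j$ occurs in exactly one defining condition of $A_\tau$. Hence $A_\tau$ projects onto this product of copies of $S$, unless the coordinates involved include all three of $\alpha_i,\beta_{u+1-i},\gamma_{\tau\sigma_i}$ for some $i$. In that case the projection has index $m_i$, and the orbit splits into $m_i$ orbits of equal size.

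By Lemma 8, the corresponding real character of $G_0$ is then replaced by $m_i$ real characters of $G_\tau$, with the same indicator and with degree divided by $m_i$. In particular,
$$k_r(G_\tau)\le81(u+2)^2+36\sum_im_i=O(r^4\log^2r).$$

**Comparison.** Put $z_G(e,j)=\sum_{\chi\in\mathrm{Irr}_{\mathbb R}(G)}\epsilon(\chi)^e\chi(1)^{-j}$. Let $Y_\pm(e,j)$ be the corresponding sum over those real irreducible characters of $(P_+\rtimes S)\times(P_-\rtimes S)$ that are nontrivial on $\mathbb F_q\le P_\pm$.

For every orbit that splits, the two factors $B$ contribute the same amount $c=(q-1)^2q^{u-1}$ to the degree in $G_0$. Hence
$$z_{G_\tau}(e,j)=z_{G_0}(e,j)+c^{-j}\sum_i(m_i^{j+1}-1)\,Y_{\tau\sigma_i}(e,j).$$
Since $\sum_i\sigma_i=0$, it follows that
$$z_{G_+}(e,j)-z_{G_-}(e,j)=c^{-j}\big(Y_+(e,j)-Y_-(e,j)\big)\sum_i\sigma_im_i^{j+1}.\tag{4}$$

Take $e=j=n-2$ with $1\le n\le r$. If $n$ is even, then $Y_+=Y_-$, because the character lists for $P_+$ and $P_-$ differ only in their indicators. If $n$ is odd, the last sum in (4) vanishes by (3). So (1) gives $s_{G_+}(n)=s_{G_-}(n)$ for all $n\le r$.

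Finally take $e=1$ and $j=0$. Then $Y_+=4\cdot3=12$ and $Y_-=0$. By (3) and (4),
$$\delta(G_+)-\delta(G_-)=24\sigma_1\ne0 .\qquad∎$$
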